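\documentclass[oneside]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\piopt}{\widehat{\pi}}
\newcommand{\pif}{\widehat{\pi}_{\mathrm f}}
\newcommand{\pis}{\widehat{\pi}_{\mathrm s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\run}{\operatorname{run}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QP}{\mathrm{DTIME}(n^{O(\log\log n)})}

\begin{document}

\title{The Complexity of Approximating the Optimal Pebbling Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

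\begin{abstract}
A pebbling move takes two pebbles off a vertex and puts one on an adjacent vertex. The optimal pebbling number $\piopt(G)$ is the least size of a distribution from which a pebble can be brought to any chosen vertex of $G$. Deciding whether $\piopt(G)\le k$ is known to be NP-complete.

We determine, up to a constant factor, how well $\piopt(G)$ can be approximated. A greedy algorithm achieves ratio $O(\log^2 n)$ on $n$-vertex graphs. For some $c>0$, no polynomial-time algorithm achieves ratio $c\log^2 n$ unless $\mathrm{NP}\subseteq\QP$, and for every $\gamma>0$ the ratio $\log^{2-\gamma}n$ is NP-hard to achieve. We also prove, with no complexity assumption, that the worst-case error of the weight function bound and the largest saving from letting stacks of pebbles cooperate are both factors of order $\log^2 n$.
\end{abstract}
\maketitle

\section{Introduction}

Pebbling is played on a finite connected graph $G$, starting from a \emph{distribution} $p:V(G)\to\{0,1,2,\ldots\}$ of pebbles. A \emph{pebbling move} takes two pebbles off a vertex and puts one on an adjacent vertex. A vertex is \emph{reachable} if some sequence of moves, possibly empty, leaves a pebble on it, and $p$ is \emph{solvable} if every vertex is reachable. The \emph{optimal pebbling number} $\piopt(G)$, introduced by Pachter, Snevily, and Voxman \cite{PSV}, is the least number of pebbles in a solvable distribution.

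\begin{description}
\item[Notational Conventions] We write $d(u,v)$ for distance, $\lg$ for the base two logarithm, and $[R]$ for $\{1,\ldots,R\}$. For a nonnegative function $x$ on a finite set, $x(A)$ is the sum of its values on $A$, and $|x|$ is the sum of all its values. Random elements of finite sets are uniform unless we say otherwise. An algorithm \emph{approximates $\piopt$ within} $\alpha$ if it returns a number between $\piopt(G)$ and $\alpha\,\piopt(G)$.
\end{description}

Milans and Clark \cite{MC} proved that deciding whether $\piopt(G)\le k$ is NP-complete, and Papp \cite{Papp} proved the same for distributions with at most two pebbles per vertex. These theorems concern the exact value. They do not say whether nearly optimal distributions are hard to find, and we know of no earlier inapproximability bound for $\piopt$. In section 2, we observe that a greedy algorithm finds a solvable distribution of size $O(\log^2 n)\,\piopt(G)$, where $n=|V(G)|$. In section 5, we prove our main result: this ratio is best possible up to a constant factor unless $\mathrm{NP}\subseteq\QP$. The hypothesis is the one under which Feige \cite{F} obtained the threshold $\ln n$ for set cover. Assuming only $\mathrm{P}\ne\mathrm{NP}$, we exclude the ratio $\log^{2-\gamma}n$ for every $\gamma>0$.

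Optimal pebbling is therefore harder to approximate than set cover, by a full logarithmic factor. The same exponent occurs for the group Steiner problem on trees, where Halperin and Krauthgamer \cite{HK} proved $\log^{2-\gamma}n$ hardness through a quasi-polynomial reduction.

The standard lower bound on $\piopt(G)$ comes from weights. The \emph{weight} of $v$ under $p$ is
\[
W_p(v)=\sum_u p(u)2^{-d(u,v)}.
\]
Let $\pif(G)$ be the least size of a nonnegative real function $p$ under which every vertex has weight at least one. This \emph{fractional optimal pebbling number}, studied by Moews \cite{M98} and by Herscovici, Hester, and Hurlbert \cite{HHH}, is at most $\piopt(G)$. Pachter \cite{Pac} recently showed that the two agree up to a constant factor on hypercubes. In section 4, we show that in general their ratio can have order $\log^2 n$, and by section 2 it cannot be larger.

A standard upper bound comes from covering the graph by balls \cite{M98}. Call $p$ a \emph{single-stack solution} if for every vertex $r$ there is a vertex $v$ with $p(v)\ge2^{d(v,r)}$, and let $\pis(G)$ be the least size of such a distribution. Pachter \cite{Pac} showed that $\pis/\piopt$ is $\Omega(\sqrt{\log n})$ on hypercubes with $n$ vertices, and asked which graphs require stacks to cooperate. In section 4, we show that the largest possible value of this ratio also has order $\log^2n$.

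\begin{figure}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Quantity & Upper bound & Lower bound & Assumption\\
\hline\hline
best polynomial-time ratio for $\piopt$ & $O(\log^2n)$ & $\Omega(\log^2n)$ & $\mathrm{NP}\not\subseteq\QP$\\
\hline
best polynomial-time ratio for $\piopt$ & $O(\log^2n)$ & $\log^{2-\gamma}n$ & $\mathrm{P}\ne\mathrm{NP}$\\
\hline
largest value of $\piopt/\pif$ & $O(\log^2n)$ & $\Omega(\log^2n)$ & none\\
\hline
largest value of $\pis/\piopt$ & $O(\log^2n)$ & $\Omega(\log^2n)$ & none\\
\hline
\end{tabular}
\end{center}
\caption{The results of this paper, for graphs with at most $n$ vertices}
\end{figure}

\begin{description}
\item[Overview] Section 2 contains the facts about pebbling that we need, together with the greedy algorithm. Section 3 introduces an intermediate covering problem and reduces it to optimal pebbling, losing only a constant factor. Section 4 proves a sampling lemma and uses it to establish the two unconditional lower bounds. Section 5 combines section 3 and the sampling lemma with projection games to prove the hardness results. Section 6 lists some open problems.
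\end{description}

An informal example shows where the two logarithms come from. Take a large set of \emph{sources}, far from each other. Join a random set of $2^j$ sources to a new vertex by paths of length $\ell$, and attach a target to that vertex by a path of length $j$. Placing $2^\ell$ pebbles on every source reaches all such targets, for all values of $j$ at once. A single stack reaches the target only if it has $2^{\ell+j}$ pebbles. To meet polynomially many random sets, stacks of this size must occupy roughly a $2^{-j}\log n$ fraction of the sources, which costs $\log n$ times as much. There are about $\log n$ values of $j$, and each must be paid for separately. Our reduction arranges that an economical cooperative solution exists only when a given formula is satisfiable.

\section{Weights and Stacks}

No pebbling move increases the weight of any vertex. This gives the following well-known inequality.

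\begin{prop}[Weight Inequality]\label{weight}
If some sequence of moves starting from $p$ puts $t$ pebbles on $v$, then $W_p(v)\ge t$.
\end{prop}

Our lower bounds count the moves along each edge. The next lemma is a form of the No Cycle Lemma (see \cite{M92} and \cite[Section 2]{MC}).

\begin{lem}[Flow Lemma]\label{flow}
Suppose that $r$ is reachable under $p$ and $p(r)=0$. There are nonnegative integers $m(u,v)$, indexed by ordered pairs of adjacent vertices, such that
\begin{enumerate}
\item $m(u,v)\,m(v,u)=0$ for every edge $uv$,
\item $2\sum_v m(u,v)\le p(u)+\sum_v m(v,u)$ for every $u$,
\item $2\sum_v m(u,v)\le W_p(u)$ for every $u$, and
\item $\sum_v m(v,r)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m(u,v)$ count the moves from $u$ to $v$ in a sequence that leaves a pebble on $r$. The final number of pebbles on $u$ is $p(u)+\sum_vm(v,u)-2\sum_vm(u,v)$. Deleting a directed cycle of moves does not decrease this expression at any vertex. We may therefore delete cycles until none remain, and then (1), (2), and (4) hold. By (2), the remaining moves can be performed by visiting the vertices in topological order and making all moves out of a vertex when it is visited. On its turn, $u$ holds at least $2\sum_vm(u,v)$ pebbles. Proposition \ref{weight} gives (3).
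\end{proof}

For the algorithm, we use Chv\'atal's theorem \cite{C}: the greedy algorithm for weighted set cover on $n$ elements returns a cover that costs at most $1+\ln n$ times as much as any fractional cover.

\begin{thm}\label{greedy}
Given an $n$-vertex graph $G$, one can find in polynomial time a single-stack solution of size at most
\[
2(1+\ln n)\bigl(2+\lg\pif(G)\bigr)\,\pif(G).
\]
Since $\pif\le\piopt\le\pis$ and $\pif\le n$, it follows that $\piopt$ can be approximated within $O(\log^2n)$, and that $\pis(G)=O(\log^2n)\,\pif(G)$.
\end{thm}

\begin{proof}
For each vertex $v$ and each $0\le j\le\lceil\lg n\rceil$, give the ball of radius $j$ about $v$ the cost $2^j$. Cover $V(G)$ greedily by these balls, and add $2^j$ pebbles to the center of each chosen ball of radius $j$. The result is a single-stack solution.

Let $x$ attain $\pif(G)$, so that $1\le|x|\le n$, and let $J=\lceil\lg|x|\rceil$. For $j\le J$, assign the coefficient $2^{1-j}x(v)$ to the ball of radius $j$ about $v$. The total cost is $2(J+1)|x|$. The coefficients of the balls containing a vertex $r$ sum to at least
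\[
\sum_{v:\,d(v,r)\le J}2^{1-d(v,r)}x(v)\ \ge\ 2\bigl(W_x(r)-2^{-J-1}|x|\bigr)\ \ge\ 1 .
\]
Thus we have a fractional cover, and Chv\'atal's theorem gives the bound.
\end{proof}

\section{Threshold Systems}

We reach optimal pebbling through a covering problem in which each constraint offers a choice among several sums.

\begin{defn}
A \emph{threshold system} $\T$ of \emph{width} $R$ consists of a set $S$ of at least two \emph{sources} and a family of \emph{tests}. Each test $t$ has an integer \emph{exponent} $j(t)\ge0$ with $2^{j(t)}\le|S|$, and $R$ \emph{groups} $A_{t,1},\ldots,A_{t,R}\subseteq S$. A function $x:S\to[0,\infty)$ \emph{passes} $t$ if $x(A_{t,i})\ge2^{j(t)}$ for some $i$; otherwise it \emph{fails} $t$. A set $X\subseteq S$ passes $t$ if its indicator function does.
\end{defn}

Two things make this problem awkward to express by pebbling. Sources in one group must be able to combine their pebbles, while different groups must not. Moreover, every vertex of a gadget must be reachable, including the vertices that serve groups we do not use. We handle most of the auxiliary vertices with one large stack, which is kept too far from the roots of the gadgets to help there. We handle the rest with a tree in which every vertex has its own route to every group.

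\subsection{Construction of the Graph}

Fix $\T$ and integers $1\le M\le|S|$ and $g\ge2$. Set
\[
s=2\lceil\lg g\rceil,\qquad \ell=\lceil\lg|S|\rceil,\qquad w=2^{\ell+s},\qquad h=\ell+s+\lceil\lg M\rceil .
\]
Note that $(3/2)^s\ge g$ and $wM\le2^h\le2wM$. The graph $G(\T,M,g)$ has a vertex for each source and one further vertex, the \emph{hub}. We call these vertices \emph{terminals}. The hub is joined to each source by a path of length $h$.

Consider a test $t$, and let $\lambda=s+j(t)$. For a nonempty word $z$ over the alphabet $[R]$, let $\run(z)$ be the length of its longest constant suffix. The \emph{gadget} for $t$ is built in three steps.
\begin{enumerate}
\item Form a tree of words whose \emph{root} is the empty word. A word of length less than $s$ has $R$ children, one for each letter that can be appended. A word $z$ of length at least $s$ with $\run(z)<\lambda$ has one child, obtained by repeating its last letter. A word with $\run(z)=\lambda$ is a \emph{collector}, and no word is its child.
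\item If a collector ends in the letter $i$, join it to each source in $A_{t,i}$ by a new path of length $\ell$, called a \emph{leg}.
\item Words of length less than $s$ are \emph{shallow}. All other words, and all interior vertices of legs, are \emph{deep}. Join each deep vertex to the hub by a new path of length $h$.
\end{enumerate}
Since $\lambda\ge s$, every collector is deep. The paths of length $h$ at the hub, including those to the sources, are \emph{spokes}. For each test we include $gwM$ copies of its gadget. Different copies share only terminals, and a copy is \emph{empty} under $p$ if none of its other vertices holds a pebble.

A gadget has at most $(s+1+\lambda)R^s$ words, and $w\le 8g^2|S|$. We therefore have the following.

\begin{prop}\label{size}
The graph $G(\T,M,g)$ can be constructed in time polynomial in $|S|$, the number of tests, $g$, and $R^{\lceil\lg g\rceil}$.
\end{prop}

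\subsection{Correctness of the Construction}

Write $G=G(\T,M,g)$.

\begin{lem}\label{complete}
Let $X\subseteq S$ with $|X|\le M$.
\begin{enumerate}
\item If $X$ passes every test, then $\piopt(G)\le3wM$.
\item If $|X\cap\bigcup_iA_{t,i}|\ge2^{j(t)}$ for every test $t$, then $\pif(G)\le3wM$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $2^h$ pebbles on the hub and $w$ pebbles on each source in $X$. This uses at most $3wM$ pebbles. The hub alone reaches every vertex other than the shallow words.

Let $z$ be a shallow word in a gadget for $t$. For each letter $i$, repeatedly appending $i$ to $z$ leads in at most $\lambda$ steps to a collector ending in $i$. In case (1), choose $i$ with $|X\cap A_{t,i}|\ge2^{j(t)}$. Each source in $X\cap A_{t,i}$ sends $2^s$ pebbles along its leg to that collector. The collector receives at least $2^\lambda$ pebbles, which suffice to reach $z$. In case (2), at least $2^{j(t)}$ sources of $X$ lie within distance $\lambda+\ell$ of $z$, so $z$ has weight at least $2^{j(t)}w2^{-\lambda-\ell}=1$.
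\end{proof}

For the converse, we must account for pebbles placed anywhere in $G$. We do so through the weights of the sources.

\begin{lem}\label{project}
Let $p$ be a distribution on $G$ with $|p|\le gwM/8$, and define $x_p(\sigma)=4W_p(\sigma)/w$ for $\sigma\in S$. Then $|x_p|\le gM$, and every test has an empty copy of its gadget.
\end{lem}

\begin{proof}
Consider a path between distinct sources with no source in its interior. If it passes through the hub, it contains two whole spokes. Otherwise it lies in one gadget and contains two whole legs. Hence distinct sources are at distance at least $2\ell$. It follows that each vertex $v$ is at distance less than $\ell$ from at most one source, and so
\[
\sum_{\sigma\in S}2^{-d(v,\sigma)}\le1+|S|2^{-\ell}\le2.
\]
Thus $W_p(S)\le2|p|$, which gives $|x_p|\le gM$. The second assertion holds because each gadget has more copies than there are pebbles.
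\end{proof}

\begin{lem}[Gadget Lemma]\label{sound}
If every $x:S\to[0,\infty)$ with $|x|\le gM$ fails some test, then $\piopt(G)>gwM/8$.
\end{lem}

\begin{proof}
Suppose that $p$ is solvable and $|p|\le gwM/8$. By Lemma \ref{project}, $x_p$ fails some test $t$, which means that
\begin{equation}\label{fail}
W_p(A_{t,i})<w2^{j(t)}/4=2^{\ell+\lambda}/4\qquad\text{for all }i .
\end{equation}
Choose an empty copy of the gadget for $t$, and apply the flow lemma to its root.

We first bound the help from the hub. For a deep vertex $z$ of this copy, let $\eta_z$ be the number of moves into $z$ from its spoke. The interior of the spoke has no pebbles, so by parts (1) and (2) of the flow lemma, the number of moves directed away from the hub at least halves from each edge of the spoke to the next. Part (3), applied at the hub, gives
\begin{equation}\label{hub}
\sum_z\eta_z\le2^{-h}|p|\le g/8 .
\end{equation}

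Regard the words and legs of the copy as a rooted tree, in which the source at the end of each leg is a separate leaf. For a vertex $z$ other than the root, let $f(z)$ be the number of moves from $z$ to its parent. Put $\eta_z=0$ when $z$ is not deep, and let $\eta(z)$ be the sum of $\eta_y$ over all $y$ in the subtree rooted at $z$. If $f(z)>0$, then no move goes from the parent of $z$ to $z$. Hence every $z$ other than the root and the sources satisfies
\begin{equation}\label{rec}
2f(z)\le\eta_z+\sum_{y\text{ a child of }z}f(y).
\end{equation}

\begin{claim*}
If $z$ is a word of length $m\ge1$, then $f(z)\le2^{\run(z)}/8+\kappa_m\,\eta(z)$, where $\kappa_m=(2/3)^{\max\{s-m,0\}}$.
\end{claim*}

Because $f(z)$ is an integer, the bound in the claim improves when $\run(z)=1$. Either $f(z)=0$ or $1/4\le f(z)/4$, and in both cases
\begin{equation}\label{round}
f(z)\le\tfrac43\kappa_m\,\eta(z).
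\end{equation}
We prove the claim by induction, starting at the collectors.

Let $z$ be a collector ending in $i$. A source $\sigma$ makes at most $W_p(\sigma)/2$ moves into a leg. Applying \eqref{rec} along the leg shows that the child $y$ of $z$ on that leg has $f(y)\le2^{-\ell}W_p(\sigma)+\eta(y)$. By \eqref{rec} and \eqref{fail}, we have $2f(z)\le2^\lambda/4+\eta(z)$, as required.

If $z$ is any other deep word, its only child has run $\run(z)+1$. Then \eqref{rec} gives $2f(z)\le2^{\run(z)+1}/8+\eta(z)$, which again suffices.

If $z$ is shallow, one child has run $\run(z)+1$ and all the others have run $1$. We use the claim for the first child and \eqref{round} for the others, obtaining
\[
2f(z)\le2^{\run(z)+1}/8+\tfrac43\kappa_{m+1}\,\eta(z).
\]
Since $\kappa_m=\frac23\kappa_{m+1}$, this proves the claim.

All children of the root have run $1$. By \eqref{hub} and \eqref{round}, the number of moves into the root is at most
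\[
\tfrac43(2/3)^{s-1}\cdot g/8\le1/4 .
\]
This contradicts part (4) of the flow lemma.
\end{proof}

Lemmas \ref{complete} and \ref{sound} turn a gap of $g$ for threshold systems into a gap of $g/24$ for optimal pebbling.

\section{The Weight Bound and Cooperation}

A sum of $2^j$ random terms of small mean can reach $2^j$ with the help of one very large term. The next lemma says that a fixed total mass cannot make this likely for many values of $j$. It follows from the usual truncation argument for laws of large numbers.

\begin{lem}[Many Scales Lemma]\label{scales}
Let $Z$ be a nonnegative random variable with finitely many values and mean $\mu\le1/2$. For each $j\ge0$, let $Z_1,\ldots,Z_{2^j}$ each be distributed as $Z$, with $\operatorname{Cov}(\psi(Z_i),\psi(Z_{i'}))\le0$ for all $i\ne i'$ and all real functions $\psi$. Let $q_j=\Pr[\sum_iZ_i\ge2^j]$. Then $q_j\le\mu$, and $\sum_{j<J}q_j\le10\mu$ for every $J$. (For the last bound, the samples need only be given for $j<J$.)
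\end{lem}

\begin{proof}
The first bound is Markov's inequality. Let $K=2^j$, and replace each $Z_i$ by zero if it exceeds $K$. The truncated sum has mean at most $K/2$ and variance at most $K\,\E[Z^2\mathbf 1_{Z\le K}]$. A union bound and Chebyshev's inequality give
\[
q_j\le2^j\Pr[Z>2^j]+4\cdot2^{-j}\,\E[Z^2\mathbf 1_{Z\le2^j}].
\]
For each real $z\ge0$, summing geometric series over $j\ge0$ gives $\sum_{2^j<z}2^j\le2z$ and $\sum_{2^j\ge z}2^{-j}z^2\le2z$. Hence $\sum_{j<J}q_j\le2\mu+8\mu$.
\end{proof}

We will use the lemma together with the inequality
\begin{equation}\label{prod}
\prod_i(1-y_i)\ge4^{-\sum_iy_i}\qquad(0\le y_i\le1/2).
\end{equation}

\begin{lem}\label{random}
Let $J$ be sufficiently large, $g=\lfloor J^2/1000\rfloor$, and $M=2^{4J}$. There is a threshold system with $M$ sources, $2^{O(J)}$ tests, and width less than $2J^2$, such that
\begin{enumerate}
\item $|\bigcup_iA_{t,i}|=2^{j(t)}$ for every test $t$, and
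\item every $x$ with $|x|\le gM$ fails some test.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the power of two with $J^2\le R<2J^2$. A \emph{trial at scale $j$} draws $R$ groups, each consisting of $2^j$ independent random sources. If all $R2^j$ draws are distinct, the trial produces a test $t$ with these groups and with $2^{j(t)}=R2^j$. Otherwise it produces nothing. We make $2^{J+1}(g+2)M$ independent trials at each scale $0\le j<J$. Property (1) holds by construction.

Rounding $x$ up, we see that it suffices to prove (2) for integer-valued $x$ with $|x|\le(g+1)M$. There are at most $2^{(g+2)M}$ such functions. Fix one, and apply Lemma \ref{scales} to $Z=x(\sigma)/R$, where $\sigma$ is a random source. The mean is at most $(g+1)/R\le1/2$, so some $j<J$ has
\[
Rq_j\le10(g+1)/J\le J/2 .
\]
By \eqref{prod}, a trial at this scale has all $R$ sums below $R2^j$ with probability at least $2^{-J}$. It repeats a source with probability at most $(R2^J)^2/M\le2^{-J-1}$. Thus it produces a test failed by $x$ with probability at least $2^{-J-1}$. The probability that $x$ passes every test is therefore at most $e^{-(g+2)M}$, and a union bound finishes the proof.
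\end{proof}

\begin{thm}\label{gaps}
Over connected graphs with at most $n$ vertices, the maximum of $\piopt(G)/\pif(G)$ and the maximum of $\pis(G)/\piopt(G)$ are both $\Theta(\log^2n)$.
\end{thm}

\begin{proof}
The upper bounds are in Theorem \ref{greedy}. Let $\T$, $M$, and $g$ be as in Lemma \ref{random}, and let $G=G(\T,M,g)$. Lemma \ref{complete}(2) with $X=S$ gives $\pif(G)\le3wM$, while the gadget lemma gives $\piopt(G)>gwM/8$.

For the second ratio, obtain a system $\T'$ of width one by replacing the groups of each test by their union, and let $G'=G(\T',M,g)$. The set $S$ passes every test of $\T'$, so $\piopt(G')\le3wM$. Suppose that $p$ is a single-stack solution on $G'$ with $|p|\le gwM/8$. By Lemma \ref{project}, $x_p$ fails some test $t$ of the original system $\T$. In particular,
\[
W_p(\sigma)<w2^{j(t)}\qquad\text{for every }\sigma\in\textstyle\bigcup_iA_{t,i}.
\]
Let $r$ be the root of an empty gadget for $t$ in $G'$, and choose $v$ with $p(v)\ge2^{d(v,r)}$. Consider the last terminal on a shortest path from $v$ to $r$. If it is the hub, then $d(v,r)\ge h+s$, so $p(v)\ge gwM$, which is impossible. Otherwise it is a source $\sigma\in\bigcup_iA_{t,i}$, and the remainder of the path has length $\ell+\lambda$. Then $W_p(\sigma)\ge2^{\ell+\lambda}=w2^{j(t)}$, which is also impossible. Hence $\pis(G')>gwM/8$.

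Both ratios exceed $g/24=\Omega(J^2)$. By Proposition \ref{size}, both graphs have $2^{O(J)}$ vertices, so we may take $J$ to be a small constant multiple of $\lg n$.
\end{proof}

\section{Complexity of Approximating the Optimal Pebbling Number}

We now construct threshold systems from Boolean formulas. As in the hardness proofs for set cover \cite{LY,F}, we start with a projection game and let the sources be pairs consisting of a vertex and a label. The usual soundness guarantee is not sufficient here. A distribution may put very large stacks on a polynomially small fraction of the vertices, and so we need a game that is sound even on sets that small.

\subsection{The Underlying Game}

A \emph{projection game} $\G$ consists of a bipartite multigraph with parts $U$ and $V$, alphabets $\Sigma$ and $\Gamma$, and a possibly partial map $\rho_e:\Sigma\to\Gamma$ for each edge $e$. We write $u_e\in U$ and $v_e\in V$ for the ends of $e$. All of our games are \emph{biregular}: vertices in the same part have the same degree. Labelings $A:U\to\Sigma$ and $B:V\to\Gamma$ \emph{satisfy} $e$ if $\rho_e(A(u_e))=B(v_e)$. The \emph{value} $\val(\G)$ is the largest fraction of edges that can be satisfied. In the product $\G^{\otimes j}$, vertices, labels, and edges are $j$-tuples, and the maps act coordinatewise.

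We rely on three results from the literature. The first combines the two-query PCP theorem of Moshkovitz and Raz \cite{MR} (see also \cite{Mos15}), used with soundness $\eps^4/4$, and the bound $\val(\G^{\otimes j})\le(4\val(\G))^{j/4}$ of Dinur and Steurer \cite{DS}.

\begin{thm}[\cite{MR,DS}]\label{pcp}
There is a constant $a\ge1$ with the following property. Given a 3CNF formula of size $n$ and an integer $1/\eps$ with $8\le1/\eps\le\lg n$, one can construct, in time polynomial in $n$ and $2^{\eps^{-a}}$, a biregular projection game $\G$ with $n^{O(1)}$ edges and alphabets of size at most $2^{\eps^{-a}}$. If the formula is satisfiable, then $\val(\G)=1$. Otherwise $\val(\G^{\otimes j})\le\eps^j$ for all $j\ge1$.
\end{thm}

The second is a moment inequality of Naor, Rao, and Regev, which we state for regular graphs. Norms are taken with respect to probability measures.

\begin{thm}[{\cite[Theorem 1.1]{NRR}}]\label{moment}
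There is a constant $C_0\ge1$ with the following property. Let $u_1,\ldots,u_D$ be a random walk, started at a uniform vertex, on a regular multigraph whose nontrivial normalized eigenvalues have absolute value at most $1/2$. For every real function $f$ on the vertices and every $q\ge2$,
\[
\Bigl\|\frac1D\sum_{i=1}^Df(u_i)-\E f\Bigr\|_q\le C_0\sqrt{q/D}\;\|f\|_q .
\]
\end{thm}

Such multigraphs, of a constant degree $d_0$, can be constructed in polynomial time on any number of vertices (see \cite[Chapter 21]{AB}). The third result, due to Linial, Luby, Saks, and Zuckerman, makes our reduction deterministic.

\begin{thm}[\cite{LLSZ}]\label{hit}
Given a finite set $\Omega$, an integer $R$, and $0<\delta<1$, one can construct in time polynomial in $|\Omega|R/\delta$ a subset of $\Omega^R$ that meets every product set $\Omega_1\times\cdots\times\Omega_R\subseteq\Omega^R$ of size at least $\delta|\Omega|^R$.
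\end{thm}

\subsection{The Walk Game}

Given a labeling $B:V\to\Gamma$, define the \emph{agreement} of $u\in U$ by
\[
\agr_B(u)=\max_{\alpha\in\Sigma}\ \Pr_{e\text{ at }u}\bigl[\rho_e(\alpha)=B(v_e)\bigr].
\]

\begin{defn}
A game is \emph{$J$-sound} if, for every $B$, at most a $2^{-4J}$ fraction of the vertices $u\in U$ have $\agr_B(u)>J^{-2}$.
\end{defn}

To obtain such games, we let one left vertex speak for many vertices of $\G$. This idea is Moshkovitz's fortification \cite{Mos14}; see also \cite{BSVV}. We take a product of several fortified games and bound a high moment of the agreement, using the fact, noted in \cite{NRR}, that Theorem \ref{moment} tensorizes.

Fix $\G$, $\eps$, and integers $k\ge1$ and $q\ge2$, and let $D=\lceil C_0^2q/\eps^2\rceil$. Place a $d_0$-regular multigraph as in Theorem \ref{moment} on $U$. Define a game $\G'$ as follows. Its left vertices are the walks $(u_1,\ldots,u_D)$ in this multigraph, counted with multiplicity, and their labels are tuples $(\alpha_1,\ldots,\alpha_D)\in\Sigma^D$. Its right vertices and their labels are those of $\G$. For each walk, each $i\in[D]$, and each edge $e$ of $\G$ at $u_i$, there is an edge from the walk to $v_e$, with the map $(\alpha_1,\ldots,\alpha_D)\mapsto\rho_e(\alpha_i)$. Each $u\in U$ is the $i$th vertex of exactly $d_0^{D-1}$ walks, so $\G'$ is biregular. The \emph{walk game} is $\HH=(\G')^{\otimes k}$.

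\begin{lem}[Walk Lemma]\label{walk}
If $\val(\G)=1$, then $\val(\HH)=1$. If $\val(\G^{\otimes j})\le\eps^j$ for all $j\ge1$, then for every $B:V^k\to\Gamma^k$, at most a $2^{-kq}$ fraction of the left vertices of $\HH$ have agreement greater than $(4\eps)^k$.
\end{lem}

\begin{proof}
For the first assertion, label every coordinate according to labelings that satisfy all edges of $\G$.

For the second, note that $B$ is also a right labeling of $\G^{\otimes k}$. Let $F:U^k\to[0,1]$ be the agreement with $B$ in that game. For $I\subseteq[k]$, let $F_I:U^I\to[0,1]$ be obtained by averaging $F$ over the coordinates outside $I$. We claim that
\begin{equation}\label{avg}
F_I\le\eps^{k-|I|}\quad\text{everywhere.}
\end{equation}
This is trivial for $I=[k]$. Otherwise, give each element of $U^k$ a label attaining its agreement. Fix the left vertices in the coordinates of $I$, and fix an edge at each of them. On the remaining coordinates, the two labelings restrict to labelings of $\G^{\otimes(k-|I|)}$, which satisfy at most an $\eps^{k-|I|}$ fraction of its edges. Averaging over the fixed edges gives \eqref{avg}.

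Let $\mathcal A$ be the operator that takes $f:U\to\mathbb R$ to its average along each walk. Write $\mathcal A=\mathcal E+\mathcal Q$, where $\mathcal Ef$ is the constant $\E f$. By Theorem \ref{moment}, $\|\mathcal Qf\|_q\le\eps\|f\|_q$. Applying this one coordinate at a time, with the other coordinates fixed, shows that $\|\mathcal Q^{\otimes j}f\|_q\le\eps^j\|f\|_q$ for every $f:U^j\to\mathbb R$. Expanding the tensor power and using \eqref{avg}, we obtain
\[
\|\mathcal A^{\otimes k}F\|_q\le\sum_{I\subseteq[k]}\|\mathcal Q^{\otimes I}F_I\|_q\le\sum_{I\subseteq[k]}\eps^{|I|}\eps^{k-|I|}=(2\eps)^k .
\]

A random edge at a left vertex of $\HH$ is chosen by picking a position in each of the $k$ walks and then an edge of $\G^{\otimes k}$ at the resulting tuple. For each choice of positions, any label succeeds with probability at most the value of $F$ at that tuple. Hence the agreement in $\HH$ is at most $\mathcal A^{\otimes k}F$. Markov's inequality for the $q$th power completes the proof.
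\end{proof}

\subsection{Construction of the Threshold System}

\begin{lem}\label{system}
Let $J\ge100$ be an integer and let $g=\lfloor J^2/1000\rfloor$. Let $\HH$ be a biregular projection game whose right alphabet has size $R\le2^J$. In time polynomial in $2^J$ and the size of $\HH$, including its alphabets, one can construct a threshold system $\T$ of width $R$ and an integer $1\le M\le|S|$ such that
\begin{enumerate}
\item if $\val(\HH)=1$, then some set of $M$ sources passes every test, and
\item if $\HH$ is $J$-sound, then every $x$ with $|x|\le gM$ fails some test.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, $U$, $V$, $\Sigma$, and $\Gamma$ refer to $\HH$. Let $\Delta$ be the degree of the vertices in $V$, and choose a prime $P$ between $\max\{\Delta,2^J\}$ and twice that number. Set
\[
S=U\times\F_P\times\Sigma,\qquad M=|U|P .
\]
We think of $(u,c)\in U\times\F_P$ as a copy of $u$. For each $v\in V$, fix a map $\theta_v$ from $\F_P$ to the edges at $v$ under which each edge has at most $2P/\Delta$ preimages.

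We sample edges and copies by the two-point method of \cite{CG}. A \emph{seed} is a tuple $\omega=(\omega_1,\omega_2,\omega_3,\omega_4)\in\F_P^4$ with $\omega_4\ne0$. Let $\Omega$ be the set of seeds. Given $v$ and $\omega$, put
\[
e_i=\theta_v(\omega_1+i\omega_2),\qquad c_i=\omega_3+i\omega_4\qquad(0\le i<2^J).
\]
The $c_i$ are distinct. For $0\le j<J$ and $b\in\Gamma$, define
\[
A(v,j,b,\omega)=\{(u_{e_i},c_i,\alpha):0\le i<2^j,\ \rho_{e_i}(\alpha)=b\}.
\]
Let $Y\subseteq\Omega^\Gamma$ be the set given by Theorem \ref{hit} with $\delta=2^{-J}$. For each $v\in V$, each $0\le j<J$, and each $(\omega^b)_{b\in\Gamma}\in Y$, the system $\T$ has a test with exponent $j$ and with the $R$ groups $A(v,j,b,\omega^b)$, $b\in\Gamma$. The construction takes the stated time.

Suppose that labelings $A_0$ and $B_0$ satisfy every edge. Let $X$ consist of the $M$ sources $(u,c,A_0(u))$. In a test for $v$ and $j$, the group indexed by $B_0(v)$ contains the $2^j$ distinct members $(u_{e_i},c_i,A_0(u_{e_i}))$ of $X$. This proves (1).

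For (2), let $|x|\le gM$. We choose in turn a vertex $v$, an exponent $j$, and a tuple of seeds for which $x$ fails.

\medskip\noindent\emph{The vertex.}
The \emph{mass} of a copy is $y(u,c)=\sum_\alpha x(u,c,\alpha)$, and the average mass is at most $g$. Call a copy \emph{heavy} if its mass exceeds $2^{3J}$. Obtain $x'$ from $x$ by setting it to zero on the sources of heavy copies. Define
\[
z_b(e,c)=\sum_{\alpha:\,\rho_e(\alpha)=b}x'(u_e,c,\alpha),\qquad
\mu_v(b)=\E\,z_b(e,c),\qquad y_v=\E\,y(u_e,c),
\]
where the expectations are over a random edge $e$ at $v$ and an independent random $c\in\F_P$. Note that $\sum_b\mu_v(b)\le y_v$.

Let $B(v)$ be a label maximizing $\mu_v$. By biregularity, a random edge at a random $v$ is also a random edge at a random $u$. Therefore $\E_vy_v\le g$, and $J$-soundness gives
\[
\E_v\,\mu_v(B(v))\ \le\ \E_{u,c}\Bigl[\agr_B(u)\sum_\alpha x'(u,c,\alpha)\Bigr]\ \le\ gJ^{-2}+2^{3J}2^{-4J}\ <\ \frac1{900}.
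\]
By Markov's inequality, there is a vertex $v$ with
\begin{equation}\label{goodv}
y_v\le3g\qquad\text{and}\qquad\mu_v(b)\le1/100\ \text{ for all }b .
\end{equation}

\medskip\noindent\emph{The exponent.}
Choose a seed at random. Each $e_i$ takes any given value with probability at most $2/\Delta$, and $c_i$ is uniform and independent of $e_i$. For fixed $b$, the variables $Z_{b,i}=z_b(e_i,c_i)$ are thus identically distributed, with mean at most $2\mu_v(b)$. By \eqref{goodv}, each of these means is at most $1/50$, and their sum over $b$ is at most $6g$.

We check the covariance hypothesis of Lemma \ref{scales}. For $i\ne i'$, the edges $e_i$ and $e_{i'}$ and the pair $(c_i,c_{i'})$ are mutually independent, and that pair is uniform among pairs of distinct elements. Given a function $\psi$, let $\bar\psi(c)=\E\,\psi(z_b(e_i,c))$. The Cauchy--Schwarz inequality gives
\[
\E[\psi(Z_{b,i})\psi(Z_{b,i'})]=\frac{(\sum_c\bar\psi(c))^2-\sum_c\bar\psi(c)^2}{P(P-1)}\le\Bigl(\frac1P\sum_c\bar\psi(c)\Bigr)^2,
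\]
as required.

Let $q_{b,j}=\Pr[\sum_{i<2^j}Z_{b,i}\ge2^j]$. Lemma \ref{scales} gives $q_{b,j}\le1/50$ and $\sum_{j<J}\sum_bq_{b,j}\le60g$. We fix $j<J$ with $\sum_bq_{b,j}\le60g/J\le0.06J$.

\medskip\noindent\emph{The seeds.}
The expected mass of $(u_{e_i},c_i)$ is at most $2y_v\le6g$. Hence the probability that one of the first $2^j$ sampled copies is heavy is at most $2^J\cdot6g\cdot2^{-3J}\le2^{-J}$. If none is heavy, then $x(A(v,j,b,\omega))=\sum_{i<2^j}Z_{b,i}$. It follows that the set
\[
\Omega_b=\{\omega\in\Omega:x(A(v,j,b,\omega))<2^j\}
\]
has density at least $1-(q_{b,j}+2^{-J})$ in $\Omega$. Each number $q_{b,j}+2^{-J}$ is at most $1/2$. Since $R\le2^J$, their sum over $b$ is at most $0.06J+1\le J/2$. By \eqref{prod}, the product $\prod_b\Omega_b$ has density at least $2^{-J}$, so it contains a member of $Y$. The function $x$ fails the corresponding test.
\end{proof}

\subsection{Hardness of Approximation}

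It remains to compose the reductions and choose the parameters.

\begin{thm}\label{main}
Let $N$ denote the number of vertices of the input graph.
\begin{enumerate}
\item There is a constant $c>0$ such that no polynomial-time algorithm approximates $\piopt$ within $c\lg^2N$ on all sufficiently large graphs, unless $\mathrm{NP}\subseteq\QP$.
\item For every $0<\gamma<1$, it is NP-hard to approximate $\piopt$ within $\lg^{2-\gamma}N$.
\end{enumerate}
\end{thm}

\begin{proof}
Take a 3CNF formula of sufficiently large size $n$. Suppose that $\eps$ is admissible in Theorem \ref{pcp}, that $q$ is a multiple of $4$, and that $k$ and $J=kq/4$ satisfy
\begin{equation}\label{cond}
(4\eps)^k\le J^{-2},\qquad\eps^{-a}\le q/4,\qquad100\le J\le2^q .
\end{equation}
Construct $\G$ by Theorem \ref{pcp}, and let $\HH$ be its walk game. The right alphabet of $\HH$ has size $R\le2^{k\eps^{-a}}\le2^J$. If the formula is satisfiable, then $\val(\HH)=1$. If it is not, then $\HH$ is $J$-sound, by the walk lemma and \eqref{cond}. Apply Lemma \ref{system} to obtain $\T$, $M$, and $g=\lfloor J^2/1000\rfloor$, and let $G=G(\T,M,g)$. Lemmas \ref{complete} and \ref{sound} show that
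\[
\piopt(G)\le3wM\ \text{ if the formula is satisfiable},\qquad\piopt(G)>gwM/8\ \text{ otherwise}.
\]
An approximation within $g/24$ therefore decides satisfiability.

Next we bound the size of $G$. The game $\HH$ has $(n^{O(1)}Dd_0^{D-1})^k$ edges and alphabets of size at most $2^{kD\eps^{-a}}$, where $D=O(q\eps^{-2})$. Also, $\lg g=O(q)$, so $R^{\lceil\lg g\rceil}\le2^{O(kq\eps^{-a})}$. By Lemma \ref{system} and Proposition \ref{size}, both $N$ and the time to construct $G$ are at most
\begin{equation}\label{time}
2^{O(k(\lg n+q\eps^{-a-2}))}.
\end{equation}

For (1), take
\[
\eps=1/8,\qquad q=4\lceil\lg n\rceil,\qquad k=3\lceil\lg\lg n\rceil .
\]
Then $J=k\lceil\lg n\rceil$ and $(4\eps)^k\le\lg^{-3}n$, so \eqref{cond} holds for large $n$. The bound \eqref{time} is $2^{O(J)}=n^{O(\log\log n)}$. In particular, $\lg N=O(J)$, and so $g/24\ge c\lg^2N$ for an absolute constant $c>0$. An algorithm as in (1) would thus decide satisfiability in time $n^{O(\log\log n)}$.

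For (2), take
\[
1/\eps=\bigl\lceil(\lg n)^{\gamma/(3a+6)}\bigr\rceil,\qquad q=4\bigl\lceil(\lg n)^{1-\gamma/3}\bigr\rceil,\qquad k=\lceil(9a+18)/\gamma\rceil .
\]
Now $k$ is a constant, $J=\Theta(\lg^{1-\gamma/3}n)$, $(4\eps)^k=O(\lg^{-3}n)$, and $\eps^{-a-2}=O(\lg^{\gamma/3}n)$. Again \eqref{cond} holds for large $n$, and \eqref{time} is polynomial in $n$. Finally, $g/24=\Omega(\lg^{2-2\gamma/3}n)$, which exceeds $\lg^{2-\gamma}N$ for large $n$.
\end{proof}

\section{Conclusions}

Theorems \ref{greedy} and \ref{main} show that the best polynomial-time approximation ratio for the optimal pebbling number has order $\log^2n$, provided that $\mathrm{NP}\not\subseteq\QP$. The algorithm attaining this ratio never combines pebbles from different vertices. Cooperation can save a factor of order $\log^2n$, by Theorem \ref{gaps}, but in the worst case an efficient algorithm can recover only a constant factor of that saving.

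Under the weaker assumption $\mathrm P\ne\mathrm{NP}$, our lower bound falls short of $\log^2n$ by a factor $\log^\gamma n$. The loss occurs only in the construction of the game. By Lemma \ref{system}, it would disappear given a polynomial-time reduction to $J$-sound games with $J=\Omega(\log n)$ and right alphabets of size $2^{O(\log n/\log\log n)}$.

Our graphs have vertices of very large degree, and the gadget lemma depends on them. We do not know whether $\piopt/\pif$ is bounded on graphs of bounded degree, or whether $\piopt$ can be approximated within a constant on such graphs. The same questions are of interest for planar graphs, one of the classes singled out in \cite{MC}.

\end{document}
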